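\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\cor}{cor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{List decoding of second-order Reed-Muller codes\\ at the optimal radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

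\begin{abstract}
Call a unit vector $\varphi$ \emph{$k$-heavy} for a unit signal $s$ of
length $N$ if $|\ip{s}{\varphi}|^2\ge1/k$. The Goldreich-Levin algorithm
lists the heavy first-order Reed-Muller codewords in time
$\poly(k,\log N)$. The second-order code RM(2) can have too many heavy
codewords to list, so a decoder must report clusters. We determine how
small the clusters can be. For every $\eta>0$ and large $k$, we find in
time $\poly(k,\log N)$ a list of quadratic forms that comes within rank
$(2+\eta)\log k$ of every heavy RM(2) codeword. At any radius below
$2\log k$, the list may need $N/k^4$ members. Two further results follow
from the method. Every Delsarte-Goethals code of small coherence $\mu$
can be list-decoded exactly in time $\poly(k,\log N)$ for
$k\le\mu^{-1+\eta}$, and the exponent $-1$ is best possible. Also, if a
bounded signal has a $k$-heavy stabilizer vector, we can find a
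$k^{2+\eta}$-heavy one in the same time. Earlier algorithms either take
time $k^{O(\log k)}$ or lose a large unspecified power of $k$. The main
new step is a rounding argument that applies the polynomial
Freiman-Ruzsa theorem only to sets whose doubling is an arbitrarily small
power of $k$.
\end{abstract}

\maketitle

\section{Introduction}

Decoders that read only a few positions of a long word are basic tools in
learning, cryptography and signal processing. The model example is the
algorithm of Goldreich-Levin and Kushilevitz-Mansour~\cite{GL,KM} for the
first-order Reed-Muller code RM(1). Given chosen-sampling access to a
signal $s$ of length $N=2^n$ with $\|s\|\le1$, it finds in time
$\poly(k,\log N)$ every codeword $\varphi$ that is \emph{$k$-heavy},
meaning that $|\ip{s}{\varphi}|^2\ge1/k$.

Calderbank, Gilbert and Strauss~\cite{CGS} began to extend this to the
second-order code RM(2), whose codewords $\varphi_{Q,\ell}$ are indexed
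by a symmetric binary matrix $Q$ and a vector $\ell$. They decoded the
subcode in which $Q$ is Hankel, and with it a Kerdock code. They left
open both RM(2) itself and the Delsarte-Goethals codes, which interpolate
between Kerdock and RM(2).

For all of RM(2) the list cannot be written out. If $s$ is the normalized
indicator of a subspace of codimension $\log k$, every quadratic form
that vanishes on the subspace is heavy, and there are about $N^{\log k}$
of these. They all have rank at most $2\log k$, however, so they form one
cluster in the rank metric. List decoding of RM(2) therefore means
covering the heavy codewords by a few small clusters. How small can the
clusters be, and can they be found quickly?

We answer both questions. Identify $Q$ with its graph
$L_Q=\{(x,Qx)\}$, and measure the distance between subspaces by
\[
\dist(X,Y)=\dim X+\dim Y-2\dim(X\cap Y).
\]
Our main result, Theorem~\ref{thm:main}, finds in time $\poly(k,\log N)$
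a list of subspaces such that every $k$-heavy $\varphi_{Q,\ell}$
satisfies
\[
\dist(L_Q,H)\le(2+\eta)\log k
\]
for some listed $H$. Here $\eta>0$ is any constant and $k$ is large in
terms of $\eta$. Each $H$ gives a matrix within rank $(2+\eta)\log k$ of
all the matrices that it covers. The constant $2$ is optimal: at any
radius below $2\log k$, the example above requires a list of size $N/k^4$
(Proposition~\ref{prop:sharp}).

The value of the constant decides which subcodes can be decoded exactly.
If the matrices of a subcode differ in rank at least $d$, its coherence
is at most $2^{-d/2}$, and the Johnson bound keeps its lists short until
$k$ is about $2^{d/2}$. That is also the range in which each of our
clusters holds at most one of its matrices. We deduce that the whole
Delsarte-Goethals hierarchy can be list-decoded in time $\poly(k,\log N)$
for $k\le2^{(1/2-\eta)d}$. At $k=2^{(1/2+\eta)d}$ its lists can have size
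$N^{\Omega(d)}$.

The algorithm also searches the larger dictionary of \emph{stabilizer
vectors}, which are RM(2) codewords supported on affine subspaces. If a
bounded signal has a $k$-heavy stabilizer vector, we find a
$k^{2+\eta}$-heavy one. We do not prove that this exponent is optimal.
But a smaller one would detect an RM(2) codeword in \emph{random} noise
at a correlation polynomially below $N^{-1/4}$, the level at which the
known polynomial-time decoders stop. In this sense our guarantee against
adversarial noise matches what is known for random noise.

Section~\ref{sec:prelim} fixes notation, states the results that we use,
and reviews related work. Section~\ref{sec:short} contains the main new
argument, which decodes a signal in time polynomial in its length.
Section~\ref{sec:fast} reduces the general problem to signals of length
$\poly(k)$. Section~\ref{sec:conc} gives the corollaries, the lower
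bounds, and the questions that remain.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. Signals are indexed by $\Z_2^n$, and
$\|\cdot\|$ is the Euclidean norm. As in~\cite{CGS}, we take $\|s\|$ to
be known up to a constant factor, and we rescale so that $\|s\|\le1$.
Randomized subroutines are repeated until their total failure probability
is negligible.

\subsection{RM(2) and stabilizer vectors}

For a symmetric $n\times n$ binary matrix $Q$ and $\ell\in\Z_2^n$, the
RM(2) codeword $\varphi_{Q,\ell}$ is
\[
\varphi_{Q,\ell}(y)=N^{-1/2}\,i^{\,y^TQy+2\ell^Ty},
\]
with the exponent computed modulo $4$. A \emph{binary quadratic phase} is
a function $(-1)^{q(y)}$, where $q$ is a polynomial of degree at most two
over $\Z_2$. Up to scaling, these are the codewords for which $Q$ has
zero diagonal. By the Gray map, each $\sqrt N\varphi_{Q,\ell}$ is a
combination of two binary quadratic phases with coefficients
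$(1\pm i)/2$.

\begin{definition}
A \emph{stabilizer vector} is a unit vector whose support is an affine
subspace $G$ and which, in affine coordinates on $G$, is a multiple of an
RM(2) codeword of length $|G|$.
\end{definition}

Up to scalars there are $2^{O(n^2)}$ stabilizer vectors. They are labeled
by subspaces of $V_n=\Z_2^n\times\Z_2^n$, which carries the form
$[(x,\xi),(x',\xi')]=\xi^Tx'+\xi'^Tx$. We write $X^\perp$ for the
orthogonal complement under this form. A subspace is \emph{isotropic} if
$X\subseteq X^\perp$ and \emph{Lagrangian} if $X=X^\perp$. Let
$\Xi=\{0\}\times\Z_2^n$, and let $E^\circ$ denote the annihilator of a
subspace $E\subseteq\Z_2^n$ under the usual dot product. For
$v=(x,\xi)$, define the operator $T_v$ by
\[
(T_vs)(y)=(-1)^{\xi^Ty}s(y+x).
\]
The following facts are standard~\cite{CCKS,AG,GNW}.

\begin{lemma}\label{lem:stab}\hfill
\begin{enumerate}
\item For each Lagrangian $L$, the operators $T_v$, $v\in L$, have
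one-dimensional joint eigenspaces. These give an orthonormal basis
$\B(L)$ of stabilizer vectors, which every $T_w$ permutes up to scalars.
Up to a scalar, each stabilizer vector $\varphi$ lies in exactly one such
basis, whose Lagrangian we call $L(\varphi)$.
\item We have $L(\varphi_{Q,\ell})=L_Q$. If
$L(\varphi)\cap\Xi=\{0\}\times E^\circ$, then the support of $\varphi$ is
a coset of $E$.
\item In the basis $\B(L)$, a stabilizer vector $\varphi$ has exactly
$2^{\dist(L(\varphi),L)/2}$ nonzero coefficients, all of the same
magnitude.
\item With suitable indices and phases, the change of basis to $\B(L)$
takes stabilizer vectors to stabilizer vectors. It acts on their labels
by an efficiently computable linear map that preserves the form. For
$L=L_Q$ it is the map $s\mapsto(\ip{s}{\varphi_{Q,\ell}})_\ell$.
\end{enumerate}
\end{lemma}

The \emph{ambiguity function} of $s$ is $a_s(v)=|\ip{T_vs}{s}|$.

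\begin{lemma}\label{lem:amb}
Let $\|s\|\le1$.
\begin{enumerate}
\item We have $\sum_v a_s(v)^2\le N$.
\item If $\varphi$ is a stabilizer vector with
$|\ip{s}{\varphi}|^2\ge\tau$, then
$\sum_{v\in L(\varphi)}a_s(v)\ge\tau N$.
\item If $a_s^2$ has mean at least $\beta$ on some coset of a Lagrangian
$L$, then some $\varphi\in\B(L)$ has $|\ip{s}{\varphi}|^2\ge\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $T_v/\sqrt N$ are an orthonormal basis for the $N\times N$
matrices, which gives (1). The projection onto $\varphi$ is
$N^{-1}\sum_{v\in L(\varphi)}\omega_vT_v$ with $|\omega_v|=1$, which
gives (2). For (3), let $c_e$ and $c'_e$ be the coefficients of $s$ and
$T_ws$ in $\B(L)$. For $v\in L$ we have
$a_s(v+w)=|\sum_e\chi_e(v)c'_e\overline{c_e}|$, where the $\chi_e$ are
distinct characters of $L$. So the mean of $a_s^2$ on $w+L$ is
$\sum_e|c'_e|^2|c_e|^2\le\max_e|c_e|^2$.
\end{proof}

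\subsection{Delsarte-Goethals codes}\label{sec:dg}

Identify $\Z_2^n$ with the field $\F(2^n)$, and let $0\le r<n/2$. The
code DG$(n,r)$~\cite{HKCSS} consists of the $\varphi_{Q,\ell}$ for which
$Q$ is the matrix of a form
\[
\tr\Big(\alpha_0xy+\sum_{j=1}^r\alpha_j(x^{2^j}y+xy^{2^j})\Big),
\qquad \alpha_0,\dots,\alpha_r\in\F(2^n).
\]
The case $r=0$ is the Kerdock code of~\cite{CGS}. Each form can be
written as $\tr(y\,g(x)^{2^{-r}})$, where $g$ is a linearized polynomial
of degree at most $2^{2r}$. So the matrices form a space of dimension
$n(r+1)$ whose nonzero members have rank at least $d=n-2r$.

A fixed linear isomorphism takes $L_Q$ to the graph of $g$. These graphs
belong to a subspace code of K\"otter and Kschischang~\cite{KK}. Their
decoder, given a subspace $H$ with $\dist(L_Q,H)<d$, recovers $Q$ in time
$\poly(n)$.

\subsection{Algorithmic tools}

We use the polynomial-time form of the polynomial Freiman-Ruzsa theorem
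of Gowers, Green, Manners and Tao~\cite{GGMT}, due to Arunachalam, Dutt,
Grewal and Gupte.

\begin{theorem}[\cite{ADGG}]\label{thm:adgg}
There are an absolute constant $C$ and randomized algorithms as follows.
\begin{enumerate}
\item Given $K\ge2$ and a list of the elements of a set
$A\subseteq\Z_2^n$ with $|A+A|\le K|A|$, one finds in time
$\poly(n,|A|)$ a subspace $Y$ with $|Y|\le|A|$ such that $K^C$ cosets of
$Y$ cover $A$.
\item Given $0<\gamma\le1/2$ and query access to $f:\Z_2^n\to[-1,1]$ such
that $|\E f\chi|\ge\gamma$ for some binary quadratic phase $\chi$, one
finds in time $\poly(n,1/\gamma)$ a binary quadratic phase $\chi'$ with
$|\E f\chi'|\ge\gamma^C$.
\end{enumerate}
\end{theorem}

Write $(f*g)(z)=\sum_vf(v)g(v+z)$. The \emph{energy} of a set $B$ is
$\sum_z(1_B*1_B)(z)^2$.

\begin{corollary}\label{cor:bsg}
There is an absolute constant $C_1$ such that, given $K\ge2$ and a set
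$B\subseteq\Z_2^n$ of energy at least $|B|^3/K$, one can find in time
$\poly(n,|B|)$ a subspace $Y$ with $|Y|\le|B|$, some coset of which
contains at least $K^{-C_1}|B|$ points of $B$.
\end{corollary}

\begin{proof}
The Balog-Szemer\'edi-Gowers theorem gives $A\subseteq B$ with
$|A|\ge K^{-O(1)}|B|$ and $|A+A|\le K^{O(1)}|A|$. In the proof
in~\cite[Section~6.4]{TV}, $A$ is an explicitly pruned neighborhood of
one vertex in a graph on $B$, so we find it by trying each vertex. Now
apply Theorem~\ref{thm:adgg}(1).
\end{proof}

Finally, we use the ellipsoid method in the following form.

\begin{lemma}[{\cite[Chapter~6]{GLS}}]\label{lem:ell}
Suppose that a procedure, given any rational point of $\mathbb{R}^D$,
returns a linear inequality that the point violates, with integer
coefficients of at most $\beta$ bits. Then, with $\poly(D,\beta)$ calls
and $\poly(D,\beta)$ further time, one can make it return a set of
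inequalities that have no common solution.
\end{lemma}

Indeed, run the algorithm that tests a polyhedron for emptiness. The
answers given up to any moment are those of a valid separation oracle for
the polyhedron that they define. No point is ever accepted, so the
algorithm must correctly declare this polyhedron empty.

\subsection{Related Work}

Gopalan, Klivans and Zuckerman~\cite{GKZ} list-decode binary Reed-Muller
codes up to their minimum distance, which for RM(2) means $k<4$.
Algebraic decoders in the style of~\cite{GS} reach the Johnson bound for
codes of BCH type, but they read the whole word. Under random noise, fast
decoders for RM(2) work down to a correlation of about $N^{-1/4}$;
see~\cite{Dumer}.

For arbitrary $k$, Tulsiani and Wolf~\cite{TW} showed how to find some
correlated quadratic, and~\cite{BRTW} reduced their exponential loss to a
quasipolynomial one. Chen, Gong, Ye and Zhang~\cite{CGYZ} find a nearly
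best stabilizer vector from copies of a quantum state. Bri\"et and
Castro-Silva~\cite{BC} adapt that method to find a nearly best quadratic
from classical samples; see also~\cite{CBADG}. These last algorithms take
time $k^{O(\log k)}\poly(n)$. The closest work to ours is~\cite{ADGG},
which achieves time $\poly(k,n)$ and loses a fixed power of $k$ inherited
from additive combinatorics. It leads to clusters of radius $O(\log k)$,
as Lemma~\ref{lem:coarse} shows, and we start from those clusters. In our
results the constant $C$ affects only the running time.

Several ingredients of the proof are borrowed. The relaxation is of
Sherali-Adams type~\cite{SA}. Conditioning a fractional solution until a
potential stops growing is familiar from~\cite{BRS,BKS}, and the use of a
rounding procedure as a separation oracle from~\cite{CFLP}. Invariance
under the symplectic Fourier transform is central to stabilizer
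testing~\cite{GNW}. Boosting with a truncated residual appears
in~\cite{TW}, and hashing a set to a small additive model goes back to
Ruzsa (see~\cite{TV}). The new parts are the rounding argument of
Section~\ref{sec:round} and the nearly lossless lifting of
Section~\ref{sec:fast}.

\section{Decoding Short Signals}\label{sec:short}

In this section a signal $u$ of length $M=2^m$, with $\|u\|\le1$, is
given in full, together with a threshold $\tau\le1$ that is a power of
two. We allow time $\poly(M,1/\tau)$. There are $M^{\Theta(\log M)}$
Lagrangians, so we cannot try them all. We relax the set of heavy
Lagrangians to a polyhedron and round each point of the polyhedron to a
cluster center. Then we cut that cluster away and repeat.

Fix $0<\eta\le1$ and put
\[
\epsilon=\frac{\eta}{16+40C_1},\qquad h=\lceil2/\epsilon\rceil,\qquad
t=\lceil3\cdot2^h/\epsilon\rceil,\qquad K=M^{1/t}.
\]
Until Theorem~\ref{thm:short} we assume that $m$ is large in terms of
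$\eta$. In particular, $K\ge2(2m+1)^2$.

\subsection{The relaxation}

Let $a(v)$ be $a_u(v)$ rounded up to a multiple of $\tau/M^2$. By
Lemma~\ref{lem:amb}(1), $\|a\|\le2\sqrt M$.

There is one variable $\nu(U)$ for each subspace $U\subseteq V_m$ of
dimension at most $t$, so there are at most $M^{2t}$ variables. One may
think of $\nu(U)$ as the probability that a random heavy Lagrangian
contains $U$. We write $\nu(U,v)$ and $\nu(U,v,w)$ for the value of $\nu$
on the span of the arguments. The basic constraints are $\nu(\{0\})=1$,
$\nu\ge0$, and, for all $U$ with $\dim U<t$ and all $w\in V_m$,
\begin{align}
\sum_v(-1)^{[v,w]}\nu(U,v)&=M\,\nu(U,w),\label{eq:dual}\\
\sum_va(v)\,\nu(U,v)&\ge\tau M\,\nu(U).\label{eq:heavy}
\end{align}
We also use a few members of an exponentially large family. For
$\dim U\le t-2$, $B\subseteq V_m$, and integers $0\le j\le M$, these are
\begin{equation}\label{eq:square}
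\sum_{v,w\in B}\nu(U,v,w)-(2j+1)\sum_{v\in B}\nu(U,v)+j(j+1)\,\nu(U)\ge0.
\end{equation}

\begin{lemma}\label{lem:valid}
Let $\varphi$ be a stabilizer vector with $|\ip{u}{\varphi}|^2\ge\tau$,
and let $L=L(\varphi)$. Set $\nu^L(U)=1$ if $U\subseteq L$ and
$\nu^L(U)=0$ otherwise. Then $\nu^L$ satisfies all these constraints.
\end{lemma}

\begin{proof}
If $U\not\subseteq L$, every term vanishes. If $U\subseteq L$, then
\eqref{eq:dual} says that $L=L^\perp$, and \eqref{eq:heavy} follows from
Lemma~\ref{lem:amb}(2). The left side of \eqref{eq:square} is
$(|L\cap B|-j)(|L\cap B|-j-1)$, a product of consecutive integers.
\end{proof}

\subsection{Rounding}\label{sec:round}

Let $\nu$ satisfy the basic constraints. When $\dim U<t$ and $\nu(U)>0$,
put $\nu_U(v)=\nu(U,v)/\nu(U)$. By \eqref{eq:dual}, this function takes
values in $[0,1]$ and has sum $M$. Also $\nu_U(0)=1$. Hence the numbers
\[
\Lambda_j=\max\{\|\nu_U\|:\dim U\le j,\ \nu(U)>0\},\qquad 0\le j<t,
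\]
lie between $1$ and $\sqrt M$, and $\Lambda_{j+1}\le K\Lambda_j$ for some
$j\le t-2$. Fix such a $j$ and a subspace $U$ attaining $\Lambda_j$.
Write
\[
\Lambda=\Lambda_j,\qquad p(v)=\frac{\nu(U,v)}{\nu(U)},\qquad
p(v,w)=\frac{\nu(U,v,w)}{\nu(U)},\qquad p(B)=\sum_{v\in B}p(v).
\]
From \eqref{eq:heavy} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:Lambda}
\Lambda=\|p\|\ge\tau\sqrt M/2.
\end{equation}

For each of the boundedly many sets $B$ constructed below, we test
\eqref{eq:square} with the integer $\lfloor p(B)\rfloor$. If it fails, we
stop and report the violated constraint. If it holds, it implies
\begin{equation}\label{eq:second}
\sum_{v,w\in B}p(v,w)\ge p(B)^2.
\end{equation}
So we may use \eqref{eq:second} from now on.

The choice of $U$ enters through one inequality, which we apply three
times.

\begin{lemma}\label{lem:conv}
For all nonnegative functions $f$ and $g$ on $V_m$,
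\[
\sum_{v,w}p(v,w)f(v)g(w)\le K\Lambda\sum_zp(z)\sqrt{(f^2*g^2)(z)}.
\]
\end{lemma}

\begin{proof}
For every $z$ we have $\|p(\cdot,z)\|\le K\Lambda\,p(z)$. If $p(z)>0$,
this holds because $\Lambda_{j+1}\le K\Lambda$. If $p(z)=0$, then
\eqref{eq:dual} forces $p(\cdot,z)=0$. The pairs $v,w$ and $v,v+w$ have
the same span, so $p(v,w)=p(v,v+w)$. The left side of the lemma is
therefore
\[
\sum_z\sum_vp(v,z)f(v)g(v+z).
\]
Apply the Cauchy-Schwarz inequality to the inner sum.
\end{proof}

The first application produces a set with nearly maximal energy. Call a
nonempty set $B\subseteq V_m$ a \emph{$J$-level} if
$p(v)\ge\Lambda/(J\sqrt{|B|})$ for all $v\in B$.

\begin{lemma}\label{lem:energy}
One can find an $M^\epsilon$-level $B$ whose energy is at least
$M^{-5\epsilon}|B|^3$.
\end{lemma}

\begin{proof}
We use a simple fact. If $x_1\ge x_2\ge\cdots\ge0$ is a sequence of at
most $M^2$ numbers, then some $i$ has $ix_i\ge(\sum_l x_l)/(2m+1)$,
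because the harmonic sum is at most $2m+1$. Applied to the values of
$p^2$, this gives a $K$-level $B_0$.

Now let $B$ be any $J$-level, and put $r=1_B*1_B$. By \eqref{eq:second}
and Lemma~\ref{lem:conv},
\[
\frac{\Lambda^2|B|}{J^2}\le p(B)^2\le K\Lambda\sum_zp(z)\sqrt{r(z)}.
\]
Split the support of $r$ into at most $2m+1$ classes, on each of which
$r$ varies by less than a factor of two. Take the class that contributes
most to the sum, and apply the fact above to the values of $p$ on it. We
get a set $B'$ and numbers $\theta,\rho$ such that $p\ge\theta$ and
$r\ge\rho$ on $B'$, and
\[
\big(\theta\sqrt{|B'|}\big)\big(\sqrt{\rho|B'|}\big)
\ge\frac{\Lambda|B|}{J'},\qquad\text{where } J'=K^2J^2.
\]
The first factor is at most $\|p\|=\Lambda$. The second is at most $|B|$,
since $r$ has sum $|B|^2$. So each factor is within a factor $J'$ of its
upper bound. For the first, this says that $B'$ is a $J'$-level. For the
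second, it shows that the energy of $B$ is at least
\begin{equation}\label{eq:energy}
\rho^2|B'|\ge\frac{|B|^4}{J'^4\,|B'|}.
\end{equation}

Iterate, setting $B_{i+1}=B_i'$. Then $B_i$ is a $J_i$-level with
$K^2J_i=K^{3\cdot2^i}$, so $J_i\le M^\epsilon$ for $i\le h$. Since
$|B_h|\le M^2$, some $i<h$ has $|B_{i+1}|\le M^\epsilon|B_i|$. By
\eqref{eq:energy}, this $B_i$ is as required.
\end{proof}

For a subspace $Y$ of $V_m$, let $\cor(Y)=p(Y)/(\Lambda\sqrt{|Y|})$. This
is the cosine of the angle between $p$ and $1_Y$. The second application
of Lemma~\ref{lem:conv} lets us pass from an arbitrary subspace to an
isotropic one.

\begin{lemma}\label{lem:iso}
One can find an isotropic subspace $H$ with
$\cor(H)=\cor(H^\perp)\ge KM^{-\eta/4}$.
\end{lemma}

\begin{proof}
Let $Y$ be any subspace. Summing \eqref{eq:dual}, for the span of $U$ and
$v$, over a coset of $Y$ gives
\begin{equation}\label{eq:poisson}
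M\sum_{z\in x+Y}p(v,z)=|Y|\sum_{w\in Y^\perp}(-1)^{[w,x]}p(v,w).
\end{equation}
Take $v=0$. Since $p\ge0$ and $|Y||Y^\perp|=M^2$, we get
$p(x+Y)\le p(Y)$ and $\cor(Y)=\cor(Y^\perp)$.

Now obtain $Y$ by applying Corollary~\ref{cor:bsg} to the set $B$ of
Lemma~\ref{lem:energy}. Some coset of $Y$ contains at least
$M^{-5C_1\epsilon}|B|$ points of $B$, and $|Y|\le|B|$. Therefore
\[
\cor(Y)\ge M^{-(1+5C_1)\epsilon}.
\]
Put $H=Y\cap Y^\perp$. This subspace is isotropic, and its orthogonal
complement is $W=Y+Y^\perp$. By \eqref{eq:poisson} with $x=0$, followed
by \eqref{eq:second} for the set $Y$,
\[
\sum_{v\in Y}\sum_{w\in Y^\perp}p(v,w)
=\frac M{|Y|}\sum_{v,z\in Y}p(v,z)\ge M\Lambda^2\cor(Y)^2.
\]
On the other hand $1_Y*1_{Y^\perp}=(M^2/|W|)1_W$, so
Lemma~\ref{lem:conv} bounds the same sum by $KM\Lambda^2\cor(W)$. As
$K\le M^\epsilon$, we conclude that
\[
\cor(W)\ge\cor(Y)^2/K\ge KM^{-(4+10C_1)\epsilon}=KM^{-\eta/4}.\qedhere
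\]
\end{proof}

The third application shows that the signal itself has structure along
$H$.

\begin{lemma}\label{lem:value}
The subspace $H$ of Lemma~\ref{lem:iso} has the following properties.
\begin{enumerate}
\item $p(H)>\tau M^{-\eta/2}\sqrt{M|H|}$.
\item For every Lagrangian $L'\supseteq H$, some $\psi\in\B(L')$ has
$|\ip{u}{\psi}|^2\ge\tau^2M^{-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:iso} and \eqref{eq:Lambda}. For (2),
let $W=H^\perp$. Sum \eqref{eq:heavy}, for the span of $U$ and $v$, over
$v\in W$. Then use Lemma~\ref{lem:conv} and $\sum_zp(z)=M$ to get
\[
\tau M\,p(W)\le\sum_{v\in W}\sum_wp(v,w)a(w)
\le K\Lambda M\max_z\Big(\sum_{w\in z+W}a(w)^2\Big)^{1/2}.
\]
So on some coset of $W$ the root mean square of $a$ is at least
$\tau\cor(W)/K\ge\tau M^{-\eta/4}$. The root mean square of $a_u$ there
is smaller by at most $\tau/M^2$, so it is at least $\tau M^{-\eta/2}$.
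Since $L'\subseteq W$, this coset is a union of cosets of $L'$. Apply
Lemma~\ref{lem:amb}(3) to the best of them.
\end{proof}

\subsection{The decoder}

\begin{theorem}\label{thm:short}
For each fixed $\eta>0$ there is a randomized algorithm that, given $u$
and $\tau$, finds in time $\poly(M,1/\tau)$ a list of isotropic subspaces
with the following properties.
\begin{enumerate}
\item Every stabilizer vector $\varphi$ with
$|\ip{u}{\varphi}|^2\ge\tau$ has
$\dist(L(\varphi),H)\le2\log(1/\tau)+\eta m$ for some listed $H$.
\item For every listed $H$ and every Lagrangian $L'\supseteq H$, some
$\psi\in\B(L')$ has $|\ip{u}{\psi}|^2\ge\tau^2M^{-\eta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For bounded $m$, list the heavy Lagrangians by exhaustive search.
Otherwise apply Lemma~\ref{lem:ell} to the following procedure. Given
$\nu$, return a violated basic constraint if there is one. If there is
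none, run the rounding above. If it finds a violated constraint
\eqref{eq:square}, return that. Otherwise it produces $U$ and $H$. Add
$H$ to the list and return the inequality
\begin{equation}\label{eq:cut}
\sum_{v\in H}\nu(U,v)\le
\Big\lfloor\tau M^{-\eta/2}\sqrt{M|H|}\Big\rfloor\,\nu(U),
\end{equation}
which $\nu$ violates by Lemma~\ref{lem:value}(1). Property (2) is
Lemma~\ref{lem:value}(2).

At the end, the returned inequalities have no common solution. Let
$\varphi$ be as in (1), and let $L=L(\varphi)$. Then $\nu^L$ violates one
of them, and by Lemma~\ref{lem:valid} it must be one of the form
\eqref{eq:cut}. For the corresponding $H$ we have
$|L\cap H|>\tau M^{-\eta/2}\sqrt{M|H|}$. Hence
\[
\dist(L,H)=\log\frac{M|H|}{|L\cap H|^2}<2\log(1/\tau)+\eta m.\qedhere
\]
\end{proof}

\section{Fast List Decoding of RM(2)}\label{sec:fast}

We now have only chosen-sampling access to $s$, and time $\poly(k,n)$.
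First we find a few bases such that every heavy vector is sparse in one
of them. In each basis we hash the large coefficients of $s$ to a signal
of length $\poly(k)$, and apply Theorem~\ref{thm:short}. Finally we lift
the answers back to length $N$. The last step needs care, because the
hash creates linear relations that were not present in the signal.

Fix a constant $b$, and call $s$ \emph{spread} if $|s(y)|^2\le k^b/N$ for
all $y$. We assume until Theorem~\ref{thm:main} that $s$ is spread and
that $k$ is large.

\begin{lemma}\label{lem:coarse}
There is a number $S=\poly(k)$ for which one can find, in time
$\poly(k,n)$, a list of $\poly(k)$ matrices with the following property.
Every $k$-heavy stabilizer vector has at most $S$ nonzero coefficients in
the basis $\B(L_Q)$, for some listed $Q$.
\end{lemma}

\begin{proof}
Put $f=\sqrt Ns$, $\gamma=k^{-1-b/2}/4$, $R=1/\gamma$ and
$\delta=(\gamma^2/4)^C$. Let $\clip(z)$ be the point nearest to $z$ in
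the disc of radius $R$. It is the gradient of the function $F$ that
equals $|z|^2/2$ on the disc and $R|z|-R^2/2$ outside it. We have
\[
F(z-w)\le F(z)-\Re(\clip(z)\overline w)+|w|^2/2
\qquad\text{and}\qquad |z-\clip(z)|\le F(z)/R.
\]

Start with $g=0$. Apply Theorem~\ref{thm:adgg}(2), with parameter
$\gamma^2/4$, to the real and imaginary parts of $\clip(f-g)/R$. For each
phase $\chi$ returned, estimate $\E[\clip(f-g)\chi]$ to within $\delta$
by sampling. If an estimate has magnitude at least $2\delta$, let
$\omega$ be its phase, add $\delta\omega\chi$ to $g$, and repeat.
Otherwise stop. Each update lowers $\E F(f-g)$ by at least $\delta^2/2$,
and the initial value is at most $1/2$. So there are at most
$\delta^{-2}$ updates. We list the matrices of the phases that were used.

When we stop, every binary quadratic phase $\chi$ has
$|\E[\clip(f-g)\chi]|\le\gamma/2$. Otherwise the theorem would have
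returned a phase whose correlation with $\clip(f-g)$ is at least
$R\delta\ge4\delta$. Clipping changes a correlation by at most
$\E F(f-g)/R\le\gamma/2$. Hence $|\E[(f-g)\chi]|\le\gamma$ for all
$\chi$.

Let $\varphi$ be a $k$-heavy stabilizer vector whose support has density
$\alpha$. Since $s$ is spread, $\alpha\ge k^{-b-1}$. The indicator of the
support is an average of signed characters. So $\sqrt N\varphi$ is a
combination of binary quadratic phases whose coefficients have total
magnitude at most $\sqrt{2/\alpha}$. It follows that
$|\ip{s-g/\sqrt N}{\varphi}|\le1/(2\sqrt k)$, and so
$|\ip{g/\sqrt N}{\varphi}|\ge1/(2\sqrt k)$. Therefore one of the phases
used has $|\ip{\chi/\sqrt N}{\varphi}|\ge\delta/(2\sqrt k)$. By
Lemma~\ref{lem:stab}(3) we may take $S=4k/\delta^2$.
\end{proof}

Fix one of these matrices $Q$, and let
$c(\ell)=\ip{s}{\varphi_{Q,\ell}}$. By Lemma~\ref{lem:stab}(4) we may
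work with $c$ in place of $s$ and translate the answers back. We need
only treat heavy vectors whose support has size at most $S$.

The vector $c$ is the Walsh-Hadamard transform of a spread signal. So the
algorithm of~\cite{KM} finds a vector $\tilde c$, supported on a set $D$
of size $\poly(k)$, with $\|c-\tilde c\|_\infty\le1/(Sk^5)$. By shrinking
the estimates toward zero we may also arrange that $\|\tilde c\|\le1$.
Then
\begin{equation}\label{eq:trunc}
|\ip{c-\tilde c}{\psi}|\le k^{-3}
\quad\text{for every unit vector $\psi$ with support of size at most $Sk^3$.}
\end{equation}

Let $\varepsilon>0$ be a small constant, let $\kappa=k^\varepsilon$, and
let $J$ be a constant integer with $\kappa^J\ge Sk^3$. Write $D_j$ for
the set of sums of at most $2^j$ elements of $D$, including the empty
sum. For bounded $j$ this set has size $\poly(k)$.

\begin{lemma}\label{lem:cover}
Let $i$ be bounded, and let $X\subseteq\Z_2^n$ be a subspace with
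$|D_{i+J}\cap X|\le Sk^3$. In time $\poly(k,n)$ one can find a subspace
$Y\subseteq X$ such that $\kappa^C$ cosets of $Y$ cover $D_i\cap X$, and
$|D_{i+J}\cap Y|\ge\kappa^{-C}|Y|$.
\end{lemma}

\begin{proof}
The sets $A_j=D_j\cap X$ are nonempty and increasing, and
$A_j+A_j\subseteq A_{j+1}$. By the choice of $J$, some $j$ with
$i\le j<i+J$ has $|A_{j+1}|\le\kappa|A_j|$. Apply
Theorem~\ref{thm:adgg}(1) to $A_j$, and let $Y$ be the intersection of
the resulting subspace with $X$. Then $\kappa^C$ cosets of $Y$ still
cover $A_j$. One of them holds at least
$\kappa^{-C}|A_j|\ge\kappa^{-C}|Y|$ points of $A_j$. Translating by one
of these points moves them all into $A_{j+1}\cap Y$.
\end{proof}

Next we describe how to move between lengths. A map $\pi$ of index sets
pushes a vector forward by summing it over each fiber, and we write
$\pi_*$ for this operation. For an injective linear map
$\sigma:\Z_2^m\to\Z_2^n$ and a subspace $X\subseteq V_m$, put
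\[
\sigma_*X=\{(\sigma x,\xi):(x,\sigma^T\xi)\in X\}\subseteq V_n.
\]
For isotropic $H\subseteq V_m$, define the subspace $E(H)$ by
$H\cap\Xi=\{0\}\times E(H)^\circ$.

\begin{lemma}\label{lem:push}\hfill
\begin{enumerate}
\item The map $X\mapsto\sigma_*X$ preserves distance and isotropy, and
$L(\sigma_*\varphi)=\sigma_*L(\varphi)$.
\item For isotropic $H$, the subspace $\sigma_*H$ depends only on the
restriction of $\sigma$ to $E(H)$.
\item For two injections, $\dist(\sigma_*X,\sigma'_*X)\le
4\rank(\sigma-\sigma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map respects intersections and the form, and adds $n-m$ to every
dimension. The operator $T_{(\sigma x,\xi)}$ acts on $\sigma_*\varphi$ as
$T_{(x,\sigma^T\xi)}$ acts on $\varphi$. This proves (1). For (2),
isotropy forces $x\in E(H)$ whenever $(x,\zeta)\in H$, and membership
depends on $\zeta$ only modulo $E(H)^\circ$. For (3), the elements
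$(\sigma x,\xi)$ of $\sigma_*X$ with $(\sigma-\sigma')x=0$ and
$(\sigma-\sigma')^T\xi=0$ also lie in $\sigma'_*X$. They form a subspace
of codimension at most $2\rank(\sigma-\sigma')$.
\end{proof}

Choose $M=2^m=\poly(k)$ with $M\ge2(|D_{2J+2}|+S)^2$. We run
Theorem~\ref{thm:short} with a constant accuracy $\eta_0$ so small that
$M^{\eta_0}\le\kappa$. If $n\le m$, we simply read all of $s$ and apply
that theorem to it. So suppose that $n>m$.

\begin{algorithm}\label{alg:lift}
Choose a uniformly random linear surjection $\pi:\Z_2^n\to\Z_2^m$, and
stop unless it is injective on $D_{2J+2}$. Put $u=\pi_*\tilde c$. Apply
Theorem~\ref{thm:short} to $u$ for each power of two $\tau$ in
$[k^{-2},1]$. For each subspace $H$ returned such that $E=E(H)$ has size
at most $Sk^3$, do the following.
\begin{enumerate}
\item Obtain $Y$ from Lemma~\ref{lem:cover} with $X=\pi^{-1}E$ and
$i=J+2$.
\item Choose a linear section $\sigma$ of $\pi$ (so $\pi\sigma$ is the
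identity) with $\sigma\pi Y\subseteq Y$. Output the subspace $\sigma_*H$.
\item Extend $H$ to a Lagrangian $L'$, and let $\psi$ be the vector of
$\B(L')$ most correlated with $u$. For $z\in\ker\pi$, let $\psi_z$ be the
translate of $\sigma_*\psi$ by $z$. Among the at most $|D|$ of these
whose support meets $D$, output the one most correlated with $\tilde c$.
\end{enumerate}
\end{algorithm}

In the next lemma the constants implied by $O(\varepsilon)$ are absolute.

\begin{lemma}\label{lem:lift}
Let $\varphi$ be a stabilizer vector that is $k$-heavy for $c$, with
support $G$ of size at most $S$. With probability at least $1/2$,
Algorithm~\ref{alg:lift} outputs an isotropic subspace within distance
$(2+O(\varepsilon))\log k$ of $L(\varphi)$, and a stabilizer vector that
is $k^{2+O(\varepsilon)}$-heavy for $c$.
\end{lemma}

\begin{proof}
Two given points collide under $\pi$ with probability at most $1/M$. So
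with probability at least $1/2$ the map $\pi$ is injective on
$D_{2J+2}\cup G$. Assume that it is.

\emph{Restricting $\varphi$.} Let $G$ be a coset of $G_0$.
Lemma~\ref{lem:cover}, with $X=G_0$ and $i=1$, gives a subspace
$G_1\subseteq G_0$ in which $D_{J+1}$ has density at least $\kappa^{-C}$.
Differences of points of $D\cap G$ lie in $D_1\cap G_0$, so $\kappa^C$
cosets of $G_1$ cover $D\cap G$. Let $2^e$ be the index of $G_1$ in
$G_0$. Then $\varphi$ is $2^{-e/2}$ times the sum of its $2^e$ normalized
restrictions to cosets of $G_1$, and at most $\kappa^C$ of these meet
$D$. By \eqref{eq:trunc}, one of them, $\varphi_1$, satisfies
\[
|\ip{\tilde c}{\varphi_1}|^2\ge2^e\,k^{-1-O(\varepsilon)}.
\]
The operators $T_v$, $v\in L(\varphi)$, permute these restrictions
transitively up to scalars. So they lie in one basis, and
Lemma~\ref{lem:stab}(3) gives
\begin{equation}\label{eq:d1}
\dist(L(\varphi),L(\varphi_1))=2e.
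\end{equation}

\emph{Decoding the hashed signal.} The vector $\pi_*\varphi_1$ is a
stabilizer vector, and
$\ip{u}{\pi_*\varphi_1}=\ip{\tilde c}{\varphi_1}$. Consider the run in
which $\tau$ is the largest power of two not exceeding the squared
magnitude of this number. It returns a subspace $H$ with
\begin{equation}\label{eq:d2}
\dist(L(\pi_*\varphi_1),H)\le(2+O(\varepsilon))\log k-2e.
\end{equation}
This distance is at most $3\log k$. So $\dim(H\cap\Xi)$ is smaller than
$\dim(L(\pi_*\varphi_1)\cap\Xi)$ by at most $3\log k$, and
Lemma~\ref{lem:stab}(2) gives $|E|\le Sk^3$. Thus the algorithm processes
$H$. The hypothesis of Lemma~\ref{lem:cover} holds in step (1) because
$\pi$ is injective on $D_{2J+2}$.

Let $\Sigma$ be the image of $\sigma$. The set $D_{2J+2}$ has density at
least $\kappa^{-C}$ in $Y$, and $\pi$ is injective on it. So
$\sigma\pi Y$ has index at most $\kappa^C$ in $Y$. Consequently
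\begin{equation}\label{eq:cosets}
\text{$D_{J+2}\cap\pi^{-1}E$ is covered by $\kappa^{2C}$ cosets of $\Sigma$.}
\end{equation}

\emph{Lifting the subspace.} Put $G_2=G_1\cap\pi^{-1}E$. The set
$D_{J+1}$ has density at least $\kappa^{-C}$ in some coset of $G_2$, so
$D_{J+2}$ has density at least $\kappa^{-C}$ in $G_2$ itself. By
\eqref{eq:cosets}, $\Sigma\cap G_2$ has index at most $\kappa^{3C}$ in
$G_2$. Since $\sigma\pi$ is the identity on $\Sigma$, there is a section
$\sigma_1$ such that $\sigma_1\pi$ is the identity on $G_2$ and
$\rank(\sigma_1-\sigma)\le3C\log\kappa$.

As $\pi G_1\cap E=\pi G_2$, there is in turn a section $\sigma_2$ that
agrees with $\sigma_1$ on $E$ and for which $\sigma_2\pi$ is the identity
on all of $G_1$. Then $\sigma_{2*}\pi_*\varphi_1$ is a translate of
$\varphi_1$. By Lemma~\ref{lem:push},
\[
\sigma_{2*}L(\pi_*\varphi_1)=L(\varphi_1),\qquad
\sigma_{2*}H=\sigma_{1*}H,\qquad
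\dist(\sigma_{1*}H,\sigma_*H)\le12C\varepsilon\log k.
\]
Combine these with \eqref{eq:d1}, \eqref{eq:d2} and the triangle
inequality. The terms $2e$ cancel, leaving
\[
\dist(L(\varphi),\sigma_*H)\le(2+O(\varepsilon))\log k.
\]

\emph{Lifting the vector.} By Theorem~\ref{thm:short}(2),
$|\ip{u}{\psi}|^2\ge k^{-2-O(\varepsilon)}$. Since $L'\supseteq H$, the
support of $\psi$ lies in one coset of $E$. Every point of $\Z_2^n$ is
uniquely of the form $z+\sigma x$ with $z\in\ker\pi$, so
\[
\ip{u}{\psi}=\sum_{z\in\ker\pi}\ip{\tilde c}{\psi_z}.
\]
The points of $D$ that contribute to this sum differ by elements of
$D_1\cap\pi^{-1}E$. By \eqref{eq:cosets}, at most $\kappa^{2C}$ terms are
nonzero. So the best $\psi_z$ has
$|\ip{\tilde c}{\psi_z}|^2\ge k^{-2-O(\varepsilon)}$. Its support has
size at most $|E|\le Sk^3$, and \eqref{eq:trunc} lets us replace
$\tilde c$ by $c$.
\end{proof}

We can now state our main result.

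\begin{theorem}\label{thm:main}
Fix $\eta>0$ and $b\ge0$. There is a randomized algorithm that, given
$k\ge k_0(\eta,b)$ and chosen-sampling access to $s\in\C^N$ with
$\|s\|\le1$, runs in time $\poly(k,\log N)$ and does the following with
probability at least $9/10$.
\begin{enumerate}
\item It outputs a list of isotropic subspaces such that every $k$-heavy
RM(2) codeword $\varphi_{Q,\ell}$ has $\dist(L_Q,H)\le(2+\eta)\log k$ for
some listed $H$.
\item If $|s(y)|^2\le k^b/N$ for all $y$, the list covers the labels of
all $k$-heavy stabilizer vectors at the same radius. If there is at least
one such vector, the algorithm also outputs a $k^{2+\eta}$-heavy
stabilizer vector.
\end{enumerate}
\end{theorem}

\begin{proof}
For (2), take $\varepsilon$ to be a small multiple of $\eta$. For each
matrix from Lemma~\ref{lem:coarse}, run Algorithm~\ref{alg:lift}
independently $O(n^2)$ times. By Lemma~\ref{lem:lift} and a union bound
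over the $2^{O(n^2)}$ stabilizer vectors, every heavy one is covered. By
\eqref{eq:trunc} we know the correlation of each output vector with $s$
to within $k^{-3}$, and we return the best.

For (1), let $s'$ be $s$ with all entries of magnitude above
$k^4/\sqrt N$ set to zero. The removed entries have total magnitude at
most $\sqrt N/k^4$, so
\begin{equation}\label{eq:clipped}
|\ip{s-s'}{\varphi_{Q,\ell}}|\le k^{-4}
\quad\text{for every RM(2) codeword.}
\end{equation}
Apply (2) to $s'$ with parameters $2k$, $\eta/2$ and $b=8$.
\end{proof}

\section{Conclusion}\label{sec:conc}

\subsection{Corollaries}

Throughout this section $0<\eta<1/2$ is fixed. We first replace the
subspaces by matrices.

\begin{corollary}\label{cor:rank}
Given large $k$ and chosen-sampling access to $s$, one can find in time
$\poly(k,\log N)$ a list of symmetric matrices such that every $k$-heavy
$\varphi_{Q,\ell}$ has $\rank(Q-\widetilde Q)\le(2+\eta)\log k$ for some
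listed $\widetilde Q$. If there is a $k$-heavy RM(2) codeword, one can
find a $k^{3+\eta}$-heavy RM(2) codeword in the same time.
\end{corollary}

\begin{proof}
Given an isotropic $H$, let $H'$ be a complement of $H\cap\Xi$ in $H$.
Then $H'$ is the graph of a symmetric linear map defined on a subspace,
so it lies in $L_{\widetilde Q}$ for some symmetric $\widetilde Q$. For
any $Q$ we have $L_Q\cap\Xi=\{0\}$, and so
$\dim(H\cap\Xi)\le\dim H-\dim(H\cap L_Q)$. Therefore
\[
\dim(H'\cap L_Q)\ge2\dim(H\cap L_Q)-\dim H=n-\dist(L_Q,H).
\]
This shows that $\rank(Q-\widetilde Q)\le\dist(L_Q,H)$.

Run Theorem~\ref{thm:main} with $\eta/2$. By Lemma~\ref{lem:stab}(3), a
heavy codeword has at most $k^{2+\eta/2}$ nonzero coefficients in one of
the bases $\B(L_{\widetilde Q})$. So that basis contains a
$k^{3+\eta/2}$-heavy vector. Apply the algorithm of~\cite{KM} to $s'$ in
each basis, and use \eqref{eq:clipped}.
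\end{proof}

For the Delsarte-Goethals codes the clusters can be resolved completely.

\begin{corollary}\label{cor:dg}
Let $d=n-2r\ge d_0(\eta)$ and $k\le2^{(1/2-\eta)d}$. Given
chosen-sampling access to $s$, one can find in time $\poly(k,\log N)$ a
list that contains every $k$-heavy codeword of DG$(n,r)$. The polynomial
does not depend on $r$.
\end{corollary}

\begin{proof}
Increasing $k$ if necessary, assume that $k\ge k_0$. Since
$(2+\eta)\log k<d$, the decoder of Section~\ref{sec:dg}, applied to each
subspace from Theorem~\ref{thm:main}, recovers the matrix of every heavy
codeword. For each matrix found, the algorithm of~\cite{KM} applied to
$s'$ supplies the vectors $\ell$.
\end{proof}

The same proof applies to any set of symmetric matrices whose graphs can
be decoded efficiently up to half their minimum distance.

Our method also applies when $s$ is a pure quantum state, given by
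copies. Here a \emph{weak learner} is an algorithm that runs in time
$\poly(k,n)$ and, if the state has a $k$-heavy stabilizer vector, returns
a $\poly(k)$-heavy one with high probability. Arunachalam and
Dutt~\cite{AD} construct one from a polynomial-time Freiman-Ruzsa
algorithm; see also~\cite{ADGG}.

\begin{corollary}
Any weak learner can be converted into one that, for large $k$, returns a
$k^{2+\eta}$-heavy stabilizer vector in time $\poly(k,n)$.
\end{corollary}

\begin{proof}
Fix a $k$-heavy $\varphi$. Put $s_0=s$ and
$s_{j+1}=s_j-\ip{s_j}{\varphi_j}\varphi_j$, where $\varphi_j$ is the
learner's answer on $s_j/\|s_j\|$. Copies of this state are prepared by
postselection, with success probability $\|s_j\|^2$. As long as
$|\ip{s_j}{\varphi}|\ge1/(2\sqrt k)$, this probability is at least
$1/(4k)$, and the step lowers $\|s_j\|^2$ by at least $1/\poly(k)$. So
the inequality fails within $\poly(k)$ steps. By then
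$\sum_j|\ip{\varphi_j}{\varphi}|\ge1/(2\sqrt k)$, and $\varphi$ is
$\poly(k)$-sparse in one of the bases $\B(L(\varphi_j))$. This replaces
Lemma~\ref{lem:coarse}.

Measuring in such a basis locates the large coefficients. If $e_x$ and
$e_{x'}$ are two of its vectors, the overlaps with the stabilizer vectors
$(e_x+i^le_{x'})/\sqrt2$, $0\le l\le3$, determine
$c(x)\overline{c(x')}$. Estimating them gives $\tilde c$ up to a global
phase. Algorithm~\ref{alg:lift} uses nothing else.
\end{proof}

\subsection{Limits}

The radius in Theorem~\ref{thm:main} and the range of $k$ in
Corollary~\ref{cor:dg} are optimal, apart from $\eta$.

\begin{proposition}\label{prop:sharp}
Let $k=2^j$, and let $s$ be the normalized indicator of the subspace
$\{y:y_1=\dots=y_j=0\}$.
\begin{enumerate}
\item Any list of symmetric matrices, or of isotropic subspaces, that
covers the $k$-heavy RM(2) codewords at a radius less than $2\log k$ has
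at least $N/k^4$ members.
\item If $d=n-2r\le\eta n$ and $j=\lceil(1/2+\eta)d\rceil$, then
DG$(n,r)$ has at least $N^{\eta d/2}$ codewords that are $k$-heavy.
\end{enumerate}
\end{proposition}

\begin{proof}
If the lower right $(n-j)\times(n-j)$ block of $Q$ is zero, then
$\varphi_{Q,0}$ is $k$-heavy.

For (1), the proof of Corollary~\ref{cor:rank} shows that it is enough to
treat matrices. Fix $\widetilde Q$, and choose such a $Q$ uniformly at
random. The lower right block $A$ of $Q-\widetilde Q$ is fixed, and its
lower left block $B$ is a uniform $(n-j)\times j$ matrix. If the columns
of $B$ are independent modulo the column space of $A$, then
$\rank(Q-\widetilde Q)=\rank A+2j$. So a rank below $2j$ requires both
that $\rank A<2j$ and that these columns be dependent modulo that space.
This has probability at most $2^j\cdot2^{2j}/2^{n-j}=k^4/N$.

For (2), note that $j\le d$. The matrices of DG$(n,r)$ whose lower right
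block vanishes form a space of dimension at least
\[
n(r+1)-\frac{(n-j)(n-j+1)}2\ \ge\ n\Big(j-\frac d2\Big)-\frac{j^2}2
\ \ge\ \frac{\eta nd}2.\qedhere
\]
\end{proof}

For the exponent in Theorem~\ref{thm:main}(2) we have evidence only. Fix
$0<\beta<1/8$ and put $\rho=N^{-1/4-\beta}$. Let $\mathcal D_0$ be the
uniform distribution on $\{\pm1\}^N$. Let $\mathcal D_1$ be that of a
uniformly random binary quadratic phase, with each sign flipped
independently with probability $(1-\rho)/2$.

\begin{proposition}
If Theorem~\ref{thm:main}(2) held with $k^{2-8\beta}$ in place of
$k^{2+\eta}$, then $\mathcal D_0$ and $\mathcal D_1$ could be
distinguished in time $\poly(N)$. On the other hand, for every polynomial
of degree at most $\beta n$ in the $N$ signs, the means under the two
distributions differ by $o(1)$ times its standard deviation under
$\mathcal D_0$.
\end{proposition}

\begin{proof}
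Normalize the word to a unit vector. Under $\mathcal D_1$, with high
probability, there is a $k$-heavy codeword for $k=4/\rho^2$. The
algorithm would then find a stabilizer vector with squared correlation
$\Omega(N^{-1+16\beta^2})$. Under $\mathcal D_0$, Hoeffding's inequality
and a union bound show that, with high probability, all these squared
correlations are $O(n^2/N)$.

For the second claim, expand the polynomial in multilinear monomials. A
monomial on a set of $w$ positions has mean $\rho^w$ under $\mathcal D_1$
if every quadratic sums to zero on the set, and has mean zero otherwise.
On such a set the affine functions form a self-orthogonal code, so the
set lies in the affine span of $w/2$ points. There are therefore at most
$N^{w/2}2^{w^2/2}$ such sets. By the Cauchy-Schwarz inequality, the
square of the ratio in question is at most
$\sum_{1\le w\le\beta n}2^{w^2/2-2\beta nw}=o(1)$.
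\end{proof}

The failure of low-degree tests does not in general imply
hardness~\cite{Mao}.

\subsection{Improvements}

Three questions remain.
\begin{itemize}
\item The degree of our polynomial running time is doubly exponential in
$1/\eta$, and the algorithm is not practical. Can the ellipsoid method be
replaced by a direct search?
\item When the output must have full support, Corollary~\ref{cor:rank}
gives the exponent $3+\eta$. We do not know whether $2+\eta$ is possible
there, as it is for stabilizer vectors.
\item Can the exponent $2$ in Theorem~\ref{thm:main}(2) be proved optimal
under a standard worst-case assumption?
\end{itemize}

\end{document}
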